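\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\rats}{\mathbb{Q}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\compls}{\mathbb{C}}
\newcommand{\M}{{\sf M}}
\newcommand{\Max}{{\sf Max}}
\newcommand{\MFN}{{\sf MFn}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Constructive Gelfand representation for arbitrary normed rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove constructively that the Gelfand transform of a seminormed ring
preserves the norm if and only if $\|a^2\|=\|a\|^2$ for all $a$. The ring need
not be commutative, and need not have an involution, scalars or a unit.
\end{abstract}

\maketitle

\section{Introduction}

At the heart of Gelfand duality lies the fact that the norm of a commutative
C*-algebra can be recovered from its spectrum. Classically, the points of the
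spectrum are supplied by Zorn's lemma. Banaschewski and Mulvey~\cite{BM06}
treated the spectrum as a locale and obtained the duality in every Grothendieck
topos, by means of Barr's theorem. Coquand and Spitters~\cite{CS09} then found
a constructive proof. Their main theorem says that the Gelfand transform of a
unital commutative C*-algebra preserves the norm, and they prove it by ordering
the self-adjoint elements. Henry extended the duality to non-unital
algebras~\cite{He14} and to localic algebras~\cite{He16}.

These results all concern commutative C*-algebras. Without an involution, less
is known constructively. Bishop and Bridges treat commutative Banach algebras
whose norms are real numbers, and raise the problem of lifting this
restriction~\cite[p.~462]{BB85}. For norms which are only upper reals, Coquand
and Spitters~\cite{CS10} prove a form of the Gelfand--Mazur theorem, and leave
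the localic spectrum to a sequel which, as far as we know, has not appeared.
Henry~\cite{He15} develops the spectrum and the spectral radius of a single
element.

We determine exactly when the main theorem of~\cite{CS09} holds. Let $R$ be any
associative ring with a seminorm. As its spectrum we take the locale of bounded
multiplicative seminorms, following Berkovich~\cite{Be90}. For a complex
algebra we show that this is the locale of multiplicative functionals. Our main
result, Theorem~\ref{main}, is that \emph{$a\mapsto\|\hat a\|$ is the largest
seminorm below the given one which satisfies $\|a^2\|=\|a\|^2$}. In particular
\[
\|\hat a\|=\|a\|\text{ for all }a\qquad\text{iff}\qquad
\|a^2\|=\|a\|^2\text{ for all }a.
\]
For commutative rings we obtain $\|\hat a\|=\inf_n\|a^n\|^{1/n}$. The proofs use
neither choice nor excluded middle. They give the preservation of the norm
in~\cite{CS09}, and its non-unital version in~\cite{He14}, as special cases; we
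do not consider localic algebras. We also show that the identity cannot be
relaxed: for every $C>1$ there is a non-trivial normed ring with
$\|a\|^2\leqslant C\|a^2\|$ whose Gelfand transform is zero.

To our knowledge the main result is new in classical mathematics as well. There
it is known for commutative rings~\cite{Be90}. Banach algebras with
$\|a^2\|=\|a\|^2$ were represented as algebras of functions by Hirschfeld and
\.Zelazko~\cite{HZ68} over $\compls$, and by Abel and Jarosz~\cite{AJ04} over
$\reals$. Aurora~\cite{Au58} treated noncommutative rings under the extra
hypothesis that the norm of a product does not depend on the order of the
factors. We prove that this hypothesis is automatic, even in a semigroup. For
groups this is essentially the theorem of Polymath on homogeneous length
functions~\cite{Po18}.

After defining the spectrum (Section~\ref{prelim}), we show that factors may be
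permuted (Section~\ref{reduction}). This allows us to apply Coquand's theory of
Archimedean rings~\cite{Co05} to an auxiliary polynomial ring
(Section~\ref{permutable}). Section~\ref{gelfand} contains the main theorem and
the counterexample, and Section~\ref{complex} the case of complex algebras. A
few consequences are collected in Section~\ref{applications}.

\section{\label{prelim}Preliminaries}

Our arguments are valid in any elementary topos with natural numbers. Real
numbers are Dedekind reals. The letters $r,s,t,\varepsilon,\delta$ stand for
positive rationals unless we say otherwise.

As in~\cite{CS09}, norms take their values in the non-negative \emph{upper
reals}. Such a number $U$ is an inhabited, open, upward closed set of positive
rationals. We write $U<r$ for $r\in U$, and $U\leqslant V$ for $V\subseteq U$.
With elementwise sums and products the upper reals form an ordered commutative
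semiring, which contains the non-negative reals. For $n\geqslant1$ we have
$U^n<r^n$ iff $U<r$.

\begin{lemma}\label{upper}
Let $U,V,W$ be upper reals. Then $U\leqslant V$ in each of the following cases:
\begin{enumerate}
\item $U+W\leqslant V+W$;
\item $U^{n+1}\leqslant WV^n$ for arbitrarily large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V<r$. Take rationals $s,N$ with $V<s<r$ and $W<N$. In the first case
$nU+W\leqslant nV+W$ by induction, so $U<s+N/n$ for all $n\geqslant 1$. In the
second case there is $n$ with $U^{n+1}<Ns^n<r^{n+1}$. In both cases $U<r$.
\end{proof}

By the first case, the formal differences of upper reals form an ordered
$\rats$-vector space $E$, in which the upper reals embed with their order.

Rings are associative, but need not be commutative or unital. A \emph{seminorm}
on a ring $R$ assigns to each element an upper real in such a way that
\[
\|0\|=0,\qquad \|a-b\|\leqslant\|a\|+\|b\|,\qquad \|ab\|\leqslant\|a\|\|b\|.
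\]
It has the \emph{square property} if $\|a^2\|=\|a\|^2$ for all $a$. It is
\emph{permutable} if $\|a_1\cdots a_n\|$ never depends on the order of the
factors. The \emph{spectral radius} $\rho(a)$ is the upper real with
$\rho(a)<r$ iff $\|a^n\|<r^n$ for some $n\geqslant1$.

Let $B$ be a commutative unital $\rats$-algebra. A \emph{cone} in $B$ is a
subset $P$ which contains all squares and is stable under sums and products.
It is \emph{Archimedean} if for each $f$ in $B$ there is a natural number $N$
with $N\pm f\in P$. The locale $\Max(B,P)$ has generators $D(f)$, for $f$ in
$B$, subject to
\begin{gather*}
D(1)=1,\qquad D(-p)=0\ \ (p\in P),\qquad D(f)\wedge D(-f)=0,\\
D(f+g)\leqslant D(f)\vee D(g),\qquad D(f)=\textstyle\bigvee_{r>0}D(f-r),\\
D(fg)=(D(f)\wedge D(g))\vee(D(-f)\wedge D(-g)).
\end{gather*}
We shall use the following constructive theorem of Coquand~\cite{Co05}; see
also \cite[Section~4]{CS09}.

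\begin{proposition}\label{coquand}
Let $P$ be Archimedean. Then $\Max(B,P)$ is compact and completely regular. Its
points are the unital homomorphisms $\phi:B\to\reals$ which are non-negative on
$P$, with $D(f)$ expressing $\phi(f)>0$. Moreover, $D(f)=1$ iff $f-\delta\in P$
for some $\delta>0$.
\end{proposition}

Given a seminormed ring $R$, let $B$ be the commutative polynomial ring
$\rats[X_a: a\in R]$. Let $P$ be the cone generated by the elements
\begin{equation}\label{generators}
X_a,\qquad r-X_a\ \ (\|a\|<r),\qquad X_a+X_b-X_{a-b},\qquad \pm(X_{ab}-X_aX_b).
\end{equation}
This cone is Archimedean. Indeed, the $f$ which admit a bound $N$ include the
constants and the variables, and they form a subring because
\[
2(NN'\pm fg)=(N+f)(N'\pm g)+(N-f)(N'\mp g).
\]
The \emph{spectrum} of $R$ is the compact completely regular locale
$\M(R)=\Max(B,P)$. Its points are the \emph{bounded multiplicative seminorms},
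that is, the maps $|\cdot|:R\to\reals$ with
\[
0\leqslant|a|\leqslant\|a\|,\qquad |a-b|\leqslant|a|+|b|,\qquad |ab|=|a||b|.
\]
The presentation is preserved by inverse images, so this also describes the
points in any topos of sheaves. In particular we may reason with the generic
point. We allow the zero seminorm. If $R$ has a unit, then $|1|$ is $0$ or $1$,
so zero is an isolated point, and its complement is the pointfree form of the
spectrum of~\cite{Be90}.

The value of the \emph{Gelfand transform} $\hat a$ at a point $|\cdot|$ is the
class of $a$ modulo the kernel of $|\cdot|$, which has absolute value $|a|$.
Thus its supremum norm is the upper real given by
\[
\|\hat a\|<r\quad\text{iff}\quad D(r-X_a)=1\text{ in }\M(R).
\]
Since $|a|^n=|a^n|\leqslant\|a^n\|$ at the generic point, we always have
\begin{equation}\label{easy}
\|\hat a\|\leqslant\rho(a)\leqslant\|a\|.
\end{equation}

\section{\label{reduction}Reduction to the permutable case}

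Addition plays no role in this section. We fix a semigroup, together with a map
$\|\cdot\|$ to the upper reals such that
\[
\|xy\|\leqslant\|x\|\|y\|,\qquad \|x^2\|=\|x\|^2.
\]
Then $\|x^n\|=\|x\|^n$ whenever $n$ is a power of two.

\begin{lemma}\label{cyclic}
For all $x,y,u,v$ and all $n\geqslant1$ we have
\[
\|xy\|=\|yx\|,\qquad \|uxv\|\leqslant\|x\|\|uv\|,\qquad
\|x^ny^n\|\leqslant\|xy\|^n.
\]
\end{lemma}

\begin{proof}
If $n+1\geqslant 2$ is a power of two, then
\[
\|xy\|^{n+1}=\|x(yx)^ny\|\leqslant\|x\|\|y\|\|yx\|^n.
\]
The first claim follows by Lemma~\ref{upper} and symmetry. It gives
$\|uxv\|=\|xvu\|\leqslant\|x\|\|vu\|=\|x\|\|uv\|$. So we may delete an inner
factor at the cost of its norm. Deleting $xy$ from
$x^{n+1}y^{n+1}=x^n(xy)y^n$ proves the last claim by induction.
\end{proof}

The last inequality can be reversed. The idea of the proof is that of the
splitting lemma in~\cite{Po18}, which we adapt to the absence of inverses.

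\begin{lemma}\label{reverse}
If $n$ is a power of two, then $\|xy\|^n\leqslant\|x^ny^n\|$.
\end{lemma}

\begin{proof}
Let $k\geqslant1$ be such that $2k+2$ is a power of two. We have
\[
(xy)^{2k+2}=(xy)^k\,x\,(yx)^k\,yxy.
\]
Put $W=\|x\|\|yxy\|$. We split off the factor $yxy$, delete the middle $x$, and
apply Lemma~\ref{cyclic} to the pair $xy$, $yx$. This gives
\[
(\|xy\|^2)^{k+1}\leqslant W\|(xy)^k(yx)^k\|\leqslant W\|xyyx\|^k=W\|x^2y^2\|^k.
\]
By Lemma~\ref{upper}, $\|xy\|^2\leqslant\|x^2y^2\|$. Applied to $x^n$ and $y^n$,
this takes us from $n$ to $2n$.
\end{proof}

\begin{theorem}\label{permute}
The value $\|x_1\cdots x_m\|$ does not depend on the order of the factors.
\end{theorem}

\begin{proof}
Let $n+1\geqslant2$ be a power of two, and put $W=\|a\|\|b\|\|c\|$. By
Lemmas~\ref{reverse} and~\ref{cyclic},
\begin{align*}
\|abc\|^{n+1}&\leqslant\|a^{n+1}(bc)^{n+1}\|=\|a\,a^n\,b\,(cb)^n\,c\|\\
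&\leqslant W\|a^n(cb)^n\|\leqslant W\|acb\|^n.
\end{align*}
So $\|abc\|=\|acb\|$, by Lemma~\ref{upper} and symmetry. We can therefore
exchange the last two factors of a product, and by Lemma~\ref{cyclic} we can
rotate the factors. These two operations generate all permutations.
\end{proof}

\section{\label{permutable}Permutable seminorms}

Throughout this section $R$ is a ring with a permutable seminorm. This covers
all commutative seminormed rings and, by Theorem~\ref{permute}, all seminorms
with the square property.

A bound on $\hat a$ gives, by Proposition~\ref{coquand}, an element $s-X_a$ of
$P$. To turn this into a bound on the powers of $a$ we construct, from the
seminorm, a cone which contains $P$. The passage from a preordered semiring to
an Archimedean ring is modelled on Strassen's classical theory of the
asymptotic spectrum~\cite{St88}; see also~\cite{Fr21}.

As a vector space, $B$ is free on the monomials, which are the finite lists of
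elements of $R$ up to permutation. Hence there is a linear map
$\Lambda:B\to E$ with
\[
\Lambda(1)=1,\qquad \Lambda(X_{a_1}\cdots X_{a_n})=\|a_1\cdots a_n\|.
\]
Let $S$ consist of the linear combinations of monomials with non-negative
coefficients, and let $S_+$ consist of the sums $t+v$ with $t>0$ and $v\in S$.
Both sets are stable under sums and products, and each element of $B$ is a
difference of two elements of $S_+$. We write $f\preceq g$ if there is $w$ in
$S_+$, called a \emph{witness}, such that
\[
\Lambda(wuf)\leqslant\Lambda(wug)\quad\text{for all }u\in S.
\]

\begin{lemma}\label{preorder}
The relation $\preceq$ is a preorder with the following properties.
\begin{enumerate}
\item If $f\preceq g$, then $f+h\preceq g+h$ for $h$ in $B$, and $vf\preceq vg$
for $v$ in $S$.
\item If $vf\preceq vg$ and $v\in S_+$, then $f\preceq g$.
\item We have $0\preceq f$ if $f$ is in $S$ or in the list \eqref{generators}.
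\item For each $f$ there is a natural number $N\geqslant 1$ with
$-N\preceq f\preceq N$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w$ is a witness, so is $ww'$ for any $w'$ in $S_+$. Thus two inequalities
have a common witness, which gives transitivity. For (1) we keep the witness,
and for (2) we multiply it by $v$.

For (3) we take $w=1$. The case $f\in S$ is clear. For the other cases it is
enough to consider $u=X_{c_1}\cdots X_{c_k}$. With $c=c_1\cdots c_k$, what we
need is
\[
\|ca\|\leqslant r\|c\|,\qquad \|c(a-b)\|\leqslant\|ca\|+\|cb\|,\qquad
\|c(ab)\|=\|cab\|,
\]
where $\|a\|<r$ in the first formula. These hold, and so do the corresponding
formulas for $u=1$.

If $\|a_i\|<r_i$, then $0\preceq X_{a_1}\cdots X_{a_n}\preceq r_1\cdots r_n$, as
we see from (1) and (3) by replacing one variable at a time. Taking linear
combinations gives (4).
\end{proof}

So far we may only multiply inequalities by elements of $S$. The next lemma
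removes this restriction, up to an arbitrarily small error.

\begin{lemma}\label{product}
If $0\preceq f$ and $0\preceq g$, then $0\preceq fg+\varepsilon$ for all
$\varepsilon>0$.
\end{lemma}

\begin{proof}
Write $g=p-q$ with $p,q$ in $S_+$, and take $N\geqslant 1$ with $fq\preceq N$.
For $n\geqslant1$ let
\[
v=p^{n-1}+p^{n-2}q+\dots+q^{n-1}\in S_+.
\]
Then $vg=p^n-q^n$. From $q\preceq p$ we get $nq^{n-1}\preceq v$. We also have
$0\preceq fp^n$ and $fq^n\preceq Nq^{n-1}$. Therefore
\[
v\Big(fg+\frac Nn\Big)=fp^n-fq^n+\frac Nn v\succeq 0-Nq^{n-1}+Nq^{n-1}=0.
\]
Cancelling $v$, we find $0\preceq fg+N/n$, where $N$ does not depend on $n$.
\end{proof}

Let $Q$ be the set of $f$ in $B$ such that $0\preceq f+\varepsilon$ for all
$\varepsilon>0$.

\begin{proposition}\label{cone}
The set $Q$ is a cone, and $P\subseteq Q$.
\end{proposition}

\begin{proof}
Clearly $Q$ contains every $f\succeq0$, and is stable under sums and under
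multiplication by non-negative rationals. Also $f\in Q$ as soon as
$f+\varepsilon\in Q$ for arbitrarily small $\varepsilon$.

Let $f,g\in Q$, and take $N\geqslant1$ with $f+g\preceq N$. By
Lemma~\ref{product},
\[
fg+\varepsilon(N+\varepsilon)=(f+\varepsilon)(g+\varepsilon)+\varepsilon(N-f-g)\in Q
\]
for all $\varepsilon>0$. So $fg\in Q$.

To show $f^2\in Q$ for arbitrary $f$ we may rescale and assume $1\pm f\in Q$.
We use the identity
\[
\sum_{k=0}^n\binom nk(n-2k)^2(1+f)^k(1-f)^{n-k}=2^nn\,\big(1+(n-1)f^2\big),
\]
which is the formula for the second moment of a sum of $n$ independent signs of
mean $f$. Its left side is in $Q$. Hence $f^2+1/(n-1)\in Q$ for all
$n\geqslant2$, and $f^2\in Q$.

Thus $Q$ is a cone. It contains the generators of $P$ by Lemma~\ref{preorder}.
\end{proof}

\begin{proposition}\label{radius}
If $\|\hat a\|<r$, then $\|a^n\|<r^n$ for all sufficiently large $n$. In
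particular $\|\hat a\|=\rho(a)$.
\end{proposition}

\begin{proof}
By Propositions~\ref{coquand} and~\ref{cone}, $r-\delta-X_a\in Q$ for some
$\delta>0$. So $X_a\preceq s$ for some $s$ with $0<s<r$. Let $w=t+v$ be a
witness, with $t>0$ and $v\in S$. Then
$\Lambda(wX_a^{n+1})\leqslant s\Lambda(wX_a^n)$ for all $n\geqslant0$. It
follows that, for $n\geqslant 1$,
\[
t\|a^n\|\leqslant\Lambda(wX_a^n)\leqslant s^n\Lambda(w).
\]
As $\Lambda(w)$ is bounded by a rational and $s<r$, this proves the first claim.
The second follows from it and \eqref{easy}.
\end{proof}

\section{\label{gelfand}Constructive Gelfand representation}

Now let $R$ be an arbitrary seminormed ring. Let $a\lhd r$ be the least relation
between elements of $R$ and positive rationals which obeys three rules:
\begin{enumerate}
\item[(i)] if $\|a\|<r$, then $a\lhd r$;
\item[(ii)] if $a\lhd r$ and $b\lhd s$, then $a-b\lhd r+s$ and $ab\lhd rs$;
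\item[(iii)] if $a^2\lhd r^2$, then $a\lhd r$.
\end{enumerate}
We put $\|a\|_0=\{r\mid a\lhd r\}$.

\begin{lemma}\label{largest}
$\|\cdot\|_0$ is the largest seminorm below $\|\cdot\|$ with the square
property.
\end{lemma}

\begin{proof}
The set $\|a\|_0$ is inhabited by (i), and upward closed by (ii) with $b=0$. It
is open by induction on the rules; for (iii) we use that the squares of
rationals are dense in the positive rationals. By (i) and (ii) we get a seminorm
below $\|\cdot\|$. If $\|a^2\|_0<t$, there is $r$ with $\|a^2\|_0<r^2<t$, and
(iii) gives $\|a\|_0^2<t$. So the square property holds. Finally, if
$\|\cdot\|'$ is a seminorm below $\|\cdot\|$ with the square property, then the
relation $\|a\|'<r$ obeys the three rules, whence $\|a\|'\leqslant\|a\|_0$.
\end{proof}

\begin{theorem}\label{main}
In every seminormed ring, $\|\hat a\|=\|a\|_0$. In particular, the Gelfand
transform preserves the norm if and only if $\|a^2\|=\|a\|^2$ for all $a$.
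\end{theorem}

\begin{proof}
The relation $\|\hat a\|<r$ says that $|a|<r$ at the generic point. It obeys the
three rules, so $\|\hat a\|\leqslant\|a\|_0$.

Conversely, let $\|\hat a\|<r$. Write $R_0$ for $R$ with the seminorm
$\|\cdot\|_0$. The cone which defines $\M(R)$ is contained in the cone which
defines $\M(R_0)$, so $D(r-X_a)=1$ holds in $\M(R_0)$ too. By
Lemma~\ref{largest} and Theorem~\ref{permute}, the seminorm $\|\cdot\|_0$ is
permutable. Proposition~\ref{radius} now gives $\|a\|_0^n=\|a^n\|_0<r^n$ for
some power of two $n$. Hence $\|a\|_0<r$.

The last statement follows from Lemma~\ref{largest}.
\end{proof}

Thus every strict rational bound which is valid on the whole spectrum has a
finite derivation by the rules (i)--(iii).

\begin{corollary}\label{formula}
We have $\|\hat a\|=\rho(a)$ for all $a$ if and only if $\rho$ is a seminorm.
This is the case when $R$ is commutative.
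\end{corollary}

\begin{proof}
The condition is necessary since $\|\cdot\|_0$ is a seminorm. If it holds, then
the relation $\rho(a)<r$ obeys the three rules, so
$\rho(a)\leqslant\|a\|_0=\|\hat a\|\leqslant\rho(a)$. The commutative case is
covered by Proposition~\ref{radius}.
\end{proof}

One would like a stable form of Theorem~\ref{main}. Suppose that
$\|a\|^2\leqslant C\|a^2\|$ for all $a$, with $C\geqslant1$. Then
$\|a\|^n\leqslant C^{n-1}\|a^n\|$ when $n$ is a power of two. If $R$ is
commutative, Proposition~\ref{radius} yields $\|a\|\leqslant C\|\hat a\|$. In
general nothing of the kind is true. Our example is built on the translation
number of circle maps; the use of quasi-morphisms to make almost homogeneous
lengths on groups appears in~\cite{Po18}.

\begin{theorem}\label{sharp}
For every rational $C>1$ there is a normed ring with $\|1\|=1$ in which
$\|a\|\|b\|\leqslant C\|ab\|$ for all $a,b$, and $\|\hat a\|=0$ for all $a$.
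\end{theorem}

\begin{proof}
Let $G$ be the group of increasing piecewise linear bijections
$g:\rats\to\rats$ with $g(x+1)=g(x)+1$, given on $[0,1]$ by finitely many
rational data. Equality in $G$ is decidable. Put $\ell(g)=\max_x(g(x)-x)$. Then
$\ell(gh)\leqslant\ell(g)+\ell(h)$. For $x\leqslant y\leqslant x+1$ we have
$g(y)-y\leqslant g(x)+1-x$, and so
\begin{equation}\label{displacement}
\ell(g)-1\leqslant g(x)-x\leqslant\ell(g)\quad\text{for all }x.
\end{equation}
Let $R$ be the group ring $\mathbb{Z}[G]$, and take a rational $q>1$ with
$q^2\leqslant C$. For $a\neq0$ let $L(a)$ be the maximum of $\ell$ on the
support of $a$, and put $\|a\|=q^{L(a)}$. With $\|0\|=0$ this defines a norm on
$R$, and $\|1\|=1$.

Enumerate $\rats$, starting with $0$. For $g\neq h$, put $g<h$ if $g(x)<h(x)$ at
the first $x$ where they differ. This is a decidable total order, $h<h'$ implies
$gh<gh'$, and $g\leqslant h$ implies $g(0)\leqslant h(0)$. Let $a,b\neq0$. Let
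$k$ be the largest of the products $gh$, with $g$ in the support of $a$ and $h$
in the support of $b$. In any such factorisation of $k$, the second factor must
be the largest element of the support of $b$. So the factorisation is unique,
and $k$ is in the support of $ab$. For all $g,h$ in the respective supports,
\eqref{displacement} gives
\[
L(ab)\geqslant k(0)\geqslant g(h(0))\geqslant \ell(g)-1+h(0)
\geqslant\ell(g)+\ell(h)-2.
\]
Hence $\|a\|\|b\|\leqslant q^2\|ab\|$.

If $g$ has a fixed point, then $\ell(g^n)\leqslant1$ for all $n$ by
\eqref{displacement}, so $\|\hat g\|\leqslant\rho(g)\leqslant1$. Take $g$ with
$g(0)=0$ and $g(1/4)=3/4$, and let $\tau(x)=x+1/2$. Then $h=g^{-1}\tau$ fixes
$1/4$. From $1=gh\tau^{-1}$ we get
\[
\|\hat1\|\leqslant\|\hat g\|\|\hat h\|\|\tau^{-1}\|\leqslant q^{-1/2}.
\]
Since $a=a1^n$, we have $\|\hat a\|\leqslant\|a\|q^{-n/2}$ for all $n$. So
$\|\hat a\|=0$.
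\end{proof}

\section{\label{complex}Complex algebras}

Let $A$ be a complex algebra with a seminorm such that $\|za\|=|z|\|a\|$. Let
$\MFN^+(A)$ be the locale of linear multiplicative maps $\phi:A\to\compls$ with
$|\phi(a)|\leqslant\|a\|$. The superscript records that the zero map is allowed.
We shall identify this locale with $\M(A)$.

We need scalars which are preserved by inverse images. Let $K\subseteq\compls$
be the field generated by the roots of unity. It is countable, has decidable
equality and is dense in $\compls$. By density, in the definition of $\MFN^+(A)$
it is enough to require linearity over $K$. The first lemma is a constructive
version of an argument of Ostrowski~\cite{Os16}.

\begin{lemma}\label{ostrowski}
Let $A'$ be a unital $K$-algebra with a real-valued multiplicative seminorm
$|\cdot|$ which agrees with the modulus on $K$. There is a $K$-algebra
homomorphism $\phi:A'\to\compls$ with $|\phi(a)|=|a|$ for all $a$.
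\end{lemma}

\begin{proof}
Fix $a$, and put $f(z)=|a-z|$ for $z$ in $K$. Then
\begin{equation}\label{triangle}
|f(z)-f(z')|\leqslant|z-z'|\leqslant f(z)+f(z').
\end{equation}
In particular $f(z)>f(0)$ outside some disc. The minima of $f$ on finite
$\varepsilon$-nets of a larger disc therefore approximate its infimum, so
$m=\inf f$ exists as a real number.

Suppose that $m>0$, and take $t$ with $0<t<m/2$. If $\zeta$ is a primitive
$n$th root of unity, then $\prod_{j<n}(a-z-\zeta^jt)=(a-z)^n-t^n$. Hence
$f(z+t)\,m^{n-1}\leqslant f(z)^n+t^n$, and
\[
f(z+t)\leqslant m\big((f(z)/m)^n+2^{-n}\big).
\]
Given $\varepsilon$, we take first $n$ large and then $\delta$ small, and find
that $f(z)<m+\delta$ implies $f(z+t)<m+\varepsilon$. By induction, for each $k$
there is $\delta\leqslant1$ such that $f(z)<m+\delta$ implies $f(z+kt)<m+1$.
There is $z$ with $f(z)<m+\delta$, so \eqref{triangle} gives $kt<2m+2$. This is
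absurd for large $k$. Therefore $m=0$.

By \eqref{triangle}, the inhabited sets $\{z\mid f(z)<1/n\}$ converge to a
complex number $\phi(a)$, and $|a-z|=|\phi(a)-z|$ for all $z$ in $K$. In
particular $|\phi(a)|=|a|$, and $\phi$ is the identity on $K$. For $z,z'$ in $K$
we now have
\begin{align*}
|\phi(a+b)-z-z'|&\leqslant|a-z|+|b-z'|,\\
|\phi(ab)-zz'|&\leqslant|a||b-z'|+|z'||a-z|.
\end{align*}
Taking $z$ close to $\phi(a)$ and $z'$ close to $\phi(b)$ shows that $\phi$ is a
homomorphism.
\end{proof}

\begin{proposition}\label{mazur}
The map $\phi\mapsto|\phi|$ is an isomorphism of locales from $\MFN^+(A)$ to
$\M(A)$.
\end{proposition}

\begin{proof}
We show that each point $|\cdot|$ of $\M(A)$ comes from a unique $\phi$. The
argument is constructive and uses only scalars from $K$. It thus applies to the
inverse image of $A$ in sheaves on any locale, and the proposition follows by
the Yoneda lemma.

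For uniqueness, let $|\phi|=|\psi|=|\cdot|$. If $|\phi(a)-\psi(a)|>0$, then
$|a|>0$. But $|a||\phi(a)-z|=|a^2-za|=|a||\psi(a)-z|$ for all $z$ in $K$, which
is absurd for $z$ near $\phi(a)$. So $\phi=\psi$.

For existence, note first that for $z$ in $K$ and $n\geqslant 1$,
\[
|za|^{n+1}=|z^{n+1}a||a|^n\leqslant|z|\|a\|\,(|z||a|)^n.
\]
So $|za|\leqslant|z||a|$ by Lemma~\ref{upper}. Using $z^{-1}$ when $z\neq 0$, we
get equality.

Suppose that $|e|>0$ for some $e$. For $x,y$ in the unitisation $A\oplus K$ we
have $|ex||e|=|exe|=|e||xe|$, hence $|ex|=|xe|$ and
$|e||xye|=|ex||ye|=|xe||ye|$. So $x\mapsto|xe|/|e|$ is a multiplicative
seminorm. It extends both $|\cdot|$ and the modulus of $K$, and
Lemma~\ref{ostrowski} provides $\phi$.

We cannot decide whether such an $e$ exists. In general, consider for each $a$
the sets
\[
F_n=\{0\mid |a|<1/n\}\cup\{\phi(a)\mid \phi\text{ is a point of }\MFN^+(A)
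\text{ with }|\phi|=|\cdot|\}.
\]
They are inhabited, since $|a|<1/n$ or $|a|>0$. They decrease, and by
uniqueness $F_n$ has diameter at most $1/n$. Let $\psi(a)$ be their limit. We
need $\psi$ to be linear and multiplicative, with $|\psi(a)|=|a|$. These
equations hold if some $e$ has $|e|>0$, for then $\psi$ is the map $\phi$ found
above. They also hold if there is no such $e$, for then $|\cdot|$ and $\psi$
vanish. So each of them is not false. Since equality of complex numbers is
stable under double negation, each of them holds.
\end{proof}

\begin{theorem}\label{complexmain}
For every seminormed complex algebra $A$, the locale $\MFN^+(A)$ is compact and
completely regular, and the map $\phi\mapsto\phi(a)$ on it has supremum norm
$\|a\|_0$. This equals $\rho(a)$ if $A$ is commutative. It equals $\|a\|$ for
all $a$ if and only if $A$ has the square property.
\end{theorem}

\begin{proof}
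Combine Proposition~\ref{mazur} with Theorem~\ref{main} and
Corollary~\ref{formula}.
\end{proof}

In particular a normed complex algebra with the square property is commutative,
which is the conclusion of~\cite{HZ68}. We also recover the main theorem
of~\cite{CS09} and its non-unital form~\cite{He14}.

\begin{corollary}
The Gelfand transform of a commutative C*-algebra, with or without unit,
preserves the norm and the involution.
\end{corollary}

\begin{proof}
The square property follows from
$\|a^2\|^2=\|(aa^*)(aa^*)^*\|=\|aa^*\|^2=\|a\|^4$. It remains to see that
$\phi(h)$ is real for $h=h^*$, for which we adapt the usual argument of Arens.
Let $\|h\|<N$, let $t$ be any rational, and put $b=(1+ith)^nh$. Then
\[
|1+it\phi(h)|^{2n}|\phi(h)|^2\leqslant\|bb^*\|=\|(1+t^2h^2)^nh^2\|
\leqslant N^2(1+t^2N^2)^n.
\]
Let $y$ be the imaginary part of $\phi(h)$. If $|y|>0$, then Lemma~\ref{upper}
gives $1-2ty\leqslant|1+it\phi(h)|^2\leqslant1+t^2N^2$ for all $t$. This fails
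for small $t$ of sign opposite to $y$. So $y=0$.
\end{proof}

\section{\label{applications}Some applications}

We begin with Gelfand's criterion for invertibility, in a pointfree form of the
kind envisaged in~\cite{CS10}. By Proposition~\ref{mazur}, for a complex Banach
algebra the condition below says that no non-zero multiplicative functional
vanishes on all the $a_i$, in the localic sense.

\begin{proposition}
Let $R$ be a complete commutative normed ring with unit. Then $a_1,\dots,a_k$
generate the unit ideal iff
$D(X_1)\leqslant D(X_{a_1})\vee\dots\vee D(X_{a_k})$ in $\M(R)$.
\end{proposition}

\begin{proof}
If $1=\sum b_ia_i$, then $|1|\leqslant\sum|b_i||a_i|$, which gives the covering.
Conversely, let $I$ be the ideal generated by the $a_i$. Define a seminorm on
$R$ by putting $\|x\|_I<r$ iff $\|x-y\|<r$ for some $y$ in $I$. It lies below
$\|\cdot\|$, so the covering also holds in its spectrum. There $D(X_{a_i})=0$,
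since $\|a_i\|_I=0$. Hence $D(X_1)=0$ and $D(1-X_1)=1$. By
Proposition~\ref{radius}, $\|1\|_I<1$. So $\|1-y\|<1$ for some $y$ in $I$, and
the geometric series inverts $y$.
\end{proof}

The next statement is the only one for which we assume choice.

\begin{proposition}
Assume the axiom of choice. If a seminorm on a ring has the square property,
then for each $a$ there is a multiplicative seminorm $|\cdot|\leqslant\|\cdot\|$
with $|a|=\|a\|$.
\end{proposition}

\begin{proof}
The locale $\M(R)$ is now a non-empty compact Hausdorff space. The function
$|a|$ attains its maximum on it, and this maximum is $\|a\|$ by
Theorem~\ref{main}.
\end{proof}

For a ring without non-zero nilpotents we may take $\|a\|=1$ for all $a\neq0$.
We then get the theorem of Andrunakievich and Ryabukhin~\cite{AR68} that such a
ring is a subdirect product of domains.

Finally, Theorem~\ref{permute} has uses which do not involve the spectrum.
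Applied to $e^{\ell}$, it shows that a homogeneous length function $\ell$ on a
group vanishes on commutators, without the random walk used in~\cite{Po18}. It
also gives the following implication, which Longstaff and Radjavi~\cite{LR95}
proved for particular classes of semigroups, such as semigroups of compact
operators.

\begin{proposition}
If the spectral radius is submultiplicative on a semigroup of bounded
operators, then $\rho(abc)=\rho(bac)$ for all $a,b,c$ in that semigroup.
\end{proposition}

\begin{proof}
We have $\rho(a^2)=\rho(a)^2$, so Theorem~\ref{permute} applies to $\rho$.
\end{proof}

\end{document}
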